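\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CW}{\mathcal W}
\newcommand{\oF}{\overline F}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Cross-ratio constraints in every characteristic]{Rational curves with cross-ratio constraints in every characteristic}
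\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tyomkin's correspondence theorem counts rational curves in toric varieties under toric and cross-ratio constraints, provided that the residue characteristic is zero or large. We remove this hypothesis. Over a field of characteristic $p$, the number of distinct curves with a given tropicalization is the tropical multiplicity divided by the $p$-part of the greatest common divisor of the multiplicities of all trees. For projective spaces, with arbitrary linear and cross-ratio constraints, we compute the correction in closed form. It is trivial for odd $p$, and is an explicit power of two for $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Mikhalkin \cite{Mik05} showed that complex curves on toric surfaces can be counted by counting tropical curves with multiplicities. Nishinou and Siebert \cite{NS06} treated rational curves in toric varieties of any dimension, and other proofs were given by Gross \cite{Gro16} and Ranganathan \cite{Ran17}.

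Tyomkin \cite{Tyo17} added cross-ratio constraints and allowed positive and mixed characteristic. His Correspondence theorem \cite[Theorem~5.1]{Tyo17} says that the number of algebraic curves over a tropical curve equals its multiplicity, if the constraints are tropically general and the residue characteristic is zero or big enough. He also observes that in small characteristic the equality survives if each algebraic curve is weighted by its length in the scheme of solutions. These lengths, and hence the number of curves, are left undetermined.

Goldner \cite{Gol21} developed the combinatorics of the cross-ratio counts. Recently, Cela--Koyama \cite{CK26} and Cela--Dawson--Markwig \cite{CDM26} proved correspondence theorems in genus one over $\CC$. In small characteristic, the available information comes from normal bundles. Larson and Vogt \cite{LV23} proved that the normal bundle of a general non-degenerate rational curve of degree $d$ in $\PP^n$ is balanced, unless the characteristic is $2$ and $d\not\equiv1 \pmod{n-1}$. Cela and Lian \cite{CL26} treated blow-ups of $\PP^n$ along linear spaces. Such results decide whether an evaluation map is separable, but do not give its inseparable degree.

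\subsection{The results and the approach}
Our main result is the {\em Correspondence} theorem (Theorem~\ref{thm:corr}), which has no assumption on the characteristic. Let $g$ be the greatest common divisor of the multiplicities of all three-valent trees, including those that do not solve the given tropical problem, and let $g_p$ be its $p$-part. Over a field of characteristic $p$, a tropical curve of multiplicity $m$ has exactly $m/g_p$ lifts. Over a field of characteristic zero it has exactly $m$ lifts, whatever the residue characteristic is. The tropical constraints may be in arbitrary position, as long as the leading coefficients of the algebraic constraints are general.

The number of lifts {\em counted with lengths} is essentially known, see \cite{Tyo17,ST08,OP13}, and we include a short proof. The new ingredient is the {\em Inseparability} theorem (Theorem~\ref{thm:insep}). It computes the inseparable degree of any generically finite dominant map from the complement of a hyperplane arrangement to a torus. The components of the map define a symbol in Milnor $K$-theory. The tropical multiplicities measure its divisibility, and Izhboldin's theorem \cite{Izh91} converts divisibility into inseparability.

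Finally, we settle the case of rational curves in $\PP^n$ that meet general linear subspaces and have prescribed cross-ratios (Theorem~\ref{thm:proj}). In odd characteristic their number is the complex one; without cross-ratios and for $d\ge n$, the separability behind this statement follows from \cite{LV23}. In characteristic $2$ the complex number has to be divided by an explicit power of $2$. For instance, for point constraints the divisor is $2^{(n-1)/2}$ whenever $n-1$ does not divide $d-1$.

\section{Preliminaries}

\subsection{Conventions and notation}
Let $F$ be a complete discretely valued field of characteristic $p\ge0$ with algebraically closed residue field $k$. Let $\nu\colon\oF^\times\to\QQ$ be the valuation of its algebraic closure, and $R\subset\oF$ the valuation ring. For an integer $a$, we write $a_p$ for the largest power of $p$ dividing $a$, and set $a_p:=1$ if $p=0$ or $a=0$. The torus with cocharacter lattice $N$ is denoted by $T_N$.

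All trees are stable and have $r\ge3$ labeled ends $e_1,\dots,e_r$. The finite vertex of $e_i$ is $v_i$, and the set of bounded edges of a tree $\tau$ is $E(\tau)$. The cross-ratio of four points is $\frac{(p_3-p_1)(p_4-p_2)}{(p_4-p_1)(p_3-p_2)}$.

\subsection{The setting}
As in \cite{Tyo17}, we fix a lattice $N$ with dual $M$, vectors $n_1,\dots,n_r\in N$ with zero sum, saturated sublattices $L_i\ni n_i$, and $s$ quadruples $(i1,i2,i3,i4)$ of distinct indices. Let $X$ be the toric variety whose fan consists of the rays spanned by the $n_i$. Set
\[
\widetilde N:=\bigoplus_{i=1}^r N/L_i\oplus\ZZ^s,\qquad \TT:=T_{\widetilde N},\qquad D:=r-3+\rank N .
\]
We assume that the problem is enumerative, i.e., $\rank\widetilde N=D\ge1$. For surfaces this is the dimension condition of \cite[Theorem~5.1]{Tyo17}.

Let $U$ be the moduli space of maps $f\colon(\PP^1;q_1,\dots,q_r)\to X$ such that $\operatorname{div}(f^*x^m)=\sum(n_i,m)q_i$ for all $m\in M$. The map $\ev\colon U\to\TT$ records the values $f^*x^m(q_i)$ for $m\in L_i^\perp$, and the cross-ratios $\lambda_i$ of the $s$ quadruples. A {\em constraint} is a point $\xi\in\TT(\oF)$, and the curves satisfying it are the points of the scheme $\CW:=\ev^{-1}(\xi)$. We set $\xi^\tr:=\nu(\xi)\in\widetilde N_\QQ$.

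A parameterized rational tropical curve $h\colon\Gamma\to N_\RR$ with slopes $n_i$ along its ends is determined by its tree $\tau$, its edge lengths $|\gamma|$, and the point $h(v_r)$. Set $\epsilon(\gamma,i):=1$ if $\gamma$ separates $e_{i1},e_{i3}$ from $e_{i2},e_{i4}$, set $\epsilon(\gamma,i):=-1$ if it separates $e_{i1},e_{i4}$ from $e_{i2},e_{i3}$, and set $\epsilon(\gamma,i):=0$ otherwise. The classes of $h(v_i)$ modulo $L_i$ and the tropical cross-ratios $\sum_\gamma\epsilon(\gamma,i)|\gamma|$ define a linear map
\[
\theta_\tau\colon\ZZ^{E(\tau)}\oplus N\to\widetilde N .
\]
Let $\CW^\tr$ be the set of tropical curves, with rational lengths and vertices, that are mapped to $\xi^\tr$. Stable reduction defines the map $\Tr\colon\CW(\oF)\to\CW^\tr$ \cite[\S3]{Tyo17}.

\subsection{The multiplicities}
For a three-valent tree $\tau$, set $m(\tau):=|\det\theta_\tau|$. When it is non-zero, this is the complex multiplicity $|\mathcal E^2|$ of \cite{Tyo17}. We define
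\begin{equation}\label{eq:g}
g:=\gcd\{m(\tau)\mid\tau\text{ is a three-valent tree}\}.
\end{equation}

Let $\sigma_\tau:=\RR_{\ge0}^{E(\tau)}\times N_\RR$. Fix $v\in\widetilde N_\QQ$ outside all the proper subspaces spanned by the $\theta_\tau$-images of faces of the cones $\sigma_\tau$, the cones themselves included. For an arbitrary tree $\Gamma$, set
\[
m(\Gamma):=\sum_\tau m(\tau).
\]
Here $\tau$ runs over the three-valent trees with $m(\tau)\neq0$ that contract to $\Gamma$, and for which $\theta_\tau^{-1}(v)$ has positive coordinates at all contracted edges. For three-valent trees the two definitions agree. Theorem~\ref{thm:corr} will show that $m(\Gamma)$ does not depend on $v$.

\subsection{A toy example}\label{sec:toy}
Let $\ell$ be a prime and $a\in\{1,\ell\}$. Take $N=\ZZ$, $(n_i)=(\ell,a,0,0,-\ell-a)$, $L_3=L_4=0$, and the single quadruple $(3,2,1,5)$. Place $q_1,q_2,q_5$ at $0,1,\infty$, so that $f=tz^\ell(z-1)^a$. The constraint prescribes $q_3$, $f(q_3)$ and $f(q_4)$. Thus, it remains to solve an equation
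\[
q_4^\ell(q_4-1)^a=\eta .
\]
Assume that $\nu(q_3)<0<\nu(\eta)$. The solutions with $\nu(q_4)>0$ lie over one three-valent tropical curve, which has multiplicity $\ell$. In characteristic $\ell$ there are $\ell$ such solutions if $a=1$, and only one if $a=\ell$. Hence the number of lifts is not a function of the multiplicity. The difference is detected by another tree: if $e_4$ is attached to $e_2$ rather than to $e_1$, the multiplicity is $a$. In fact, $g=a$.

\section{Tropicalization}

Choose the coordinate $z$ with $z(q_1)=0$, $z(q_2)=1$, $z(q_r)=\infty$, and set $z_i:=z(q_i)$. Then $f=t\prod_{i<r}(z-z_i)^{n_i}$ with $t\in T_N$. Thus, $U\simeq\CM_{0,r}\times T_N$ is the complement of a hyperplane arrangement in $\mathbb A^D$. The hyperplanes are given by the non-constant differences $z_i-z_j$ and by the coordinates of $t$.

For a tropical curve, let $d_{ij}$ be the distance from $v_r$ to the vertex where the paths to $e_i$ and $e_j$ separate. A point of $U(\oF)$ tropicalizes to $(\Gamma,h)$ if and only if
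\begin{equation}\label{eq:embed}
\nu(z_i-z_j)=d_{ij}-d_{12}\quad\text{for all }i<j<r,\qquad \nu(t)=h(v_r)-d_{12}n_r .
\end{equation}
The right-hand sides determine $(\Gamma,h)$, and are linear on each cone $\sigma_\tau$. We use them to regard tropical curves as points of one vector space $\RR^e$.

Next, we recall the coordinates of \cite[\S4]{Tyo17} for a three-valent tree $\tau$. Orient $\tau$ away from $e_r$, and label the two edges leaving each finite vertex by $0$ and $1$. Introduce variables $x_\gamma$, $\gamma\in E(\tau)$, and let $x_w$ be their product along the path from $v_r$ to the vertex $w$. Let $y_i$ be the sum of $x_w$ over the vertices that the path to $e_i$ leaves by the edge labeled $1$. Consider the marked curve $(\PP^1;y_1,\dots,y_{r-1},\infty)$ and the map $f=\chi\prod_{i<r}(y-y_i)^{n_i}$, where $\chi\in T_N$.

\begin{lem}\label{lem:chart}
The functions $(x,\chi)$ identify $U$ with an open subset of $\GG_m^{E(\tau)}\times T_N$. A point tropicalizes to a curve $(\Gamma,h)$ with tree $\tau$ if and only if $\nu(x_\gamma)=|\gamma|$ for all $\gamma$ and $\nu(\chi)=h(v_r)$. Up to signs, $\ev$ is the product of the monomial map $\theta_\tau$ and a map whose components are ratios of polynomials in $\ZZ[x]$ with constant term $1$.
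\end{lem}

\begin{proof}
If the paths to $e_i$ and $e_j$ separate at $w$, then $y_i-y_j$ is $\pm x_w$ times a polynomial with constant term $1$. This polynomial equals $1$ if both paths use only the label $0$ at the subsequent vertices. Hence each $x_\gamma$ is a ratio of two differences of marked points, which gives the first assertion. Now
\[
z_i-z_j=\frac{y_i-y_j}{y_2-y_1},\qquad t=\chi\cdot(y_2-y_1)^{-n_r},
\]
so the second assertion follows from \eqref{eq:embed}. The components of $\ev$ are signed monomials in $t$ and the $z_i-z_j$. Thus, $\ev$ has the stated form for some monomial map, and this map is $\theta_\tau$ because $\Tr$ takes $\CW$ to $\CW^\tr$.
\end{proof}

The next lemma is the count with lengths of \cite[Remark~3]{Tyo17}.

\begin{lem}\label{lem:length}
Let $\xi$ be any constraint, and let $(\Gamma,h)\in\CW^\tr$ be three-valent with $m(\Gamma)\ne0$. Then $\Tr^{-1}(\Gamma,h)$ consists of isolated points of $\CW$ of total length $m(\Gamma)$. Suppose that $\xi$ is defined over a finite extension $K/F$ whose value group contains the edge lengths and the coordinates of $h(v_r)$. Then each of these points is defined over an extension of $K$ of degree at most $m(\Gamma)_{\operatorname{char}k}$.
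\end{lem}

\begin{proof}
Let $K^o$ be the ring of integers of $K$, and $\pi$ a uniformizer. Rescale $x$, $\chi$ and $\xi$ by powers of $\pi$ so that the prescribed valuations become zero. By Lemma~\ref{lem:chart}, $\ev$ becomes a $K^o$-morphism from an open subscheme of a split torus, containing its special fiber, to $\TT_{K^o}$. Its reduction is a translate of the isogeny $\theta_\Gamma$. Let $S$ be the fiber over the rescaled $\xi$, so that $\Tr^{-1}(\Gamma,h)=S(R)$.

The scheme $S_k$ has length $m(\Gamma)$, and each of its points has length $m(\Gamma)_{\operatorname{char}k}$. At such a point, the $D$ equations of $S$ and $\pi$ form a system of parameters of a regular local ring. Hence $S$ is flat over $K^o$ there. Since $K^o$ is henselian, $S$ is the disjoint union of a scheme with empty special fiber and of finite local $K^o$-schemes, one for each point of $S_k$ \cite[18.5.11]{EGA}. The latter are free of rank $m(\Gamma)_{\operatorname{char}k}$, and their $\oF$-points form $S(R)$.
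\end{proof}

\section{Inseparability}

In this section $\Omega$ is an algebraically closed field of characteristic $p\ge0$, and $Y\subset\mathbb A^D_\Omega$ is the complement of distinct affine hyperplanes $H_i=\{\ell_i=0\}$. Set $L:=\Omega(Y)$, and let $\phi=(\phi_1,\dots,\phi_D)\colon Y\to\GG_m^D$ be a morphism. Each $\phi_j$ is a constant times a Laurent monomial in the $\ell_i$.

By a {\em full valuation} we mean a surjective valuation $v\colon L^\times\to\ZZ^D$, for some total order on the group $\ZZ^D$, that is trivial on $\Omega$. The {\em content} $g(\phi)$ is the greatest common divisor of the integers
\[
\det\nolimits_v(\phi):=\det(v(\phi_1),\dots,v(\phi_D))
\]
over all full valuations $v$.

\begin{thm}[Inseparability]\label{thm:insep}
The morphism $\phi$ is dominant if and only if $g(\phi)\neq0$. In this case its inseparable degree equals $g(\phi)_p$.
\end{thm}

\subsection{Symbols}
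We use the following facts about the Milnor group $K_D(E)$ of a field $E$.
\begin{itemize}
\item[(K1)] A symbol vanishes if a non-empty set of its entries has sum $0$ or $1$ \cite[Lemma~1.3]{Mil70}.
\item[(K2)] For a finite extension $E'/E$ there is a norm $K_D(E')\to K_D(E)$, whose composition with the natural map is multiplication by $[E':E]$ on $K_D(E)$ \cite[\S7.3]{GS06}.
\item[(K3)] If $E$ has characteristic $p>0$, then $K_D(E)$ has no $p$-torsion \cite{Izh91}.
\end{itemize}
The symbols with an entry in $\Omega^\times$ generate a divisible subgroup of $K_D(L)$. Let $\overline K$ be the quotient. In $\overline K$ the symbols are multilinear and alternating, since $\{a,a\}=\{a,-1\}$. Both $\det_v$ and $\dlog\colon\{a_1,\dots,a_D\}\mapsto\bigwedge da_j/a_j$ are well defined on $\overline K$. For $\det_v$, this holds because $v(a)$ and $v(1-a)$ are equal unless one of them is zero.

For $B=(i_1<\dots<i_D)$ set $[B]:=\{\ell_{i_1},\dots,\ell_{i_D}\}\in\overline K$ and $X_j:=H_{i_j}\cap\dots\cap H_{i_D}$. We call $B$ {\em basic} if $X_1$ is a point and, for every $j$, $i_j$ is the least index of a hyperplane containing $X_j$. The following lemma is the no-broken-circuit basis \cite{OT92} with its dual basis of flags \cite{Sze98}, written in terms of symbols.

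\begin{lem}\label{lem:nbc}
In $\overline K$ one has $\{\phi_1,\dots,\phi_D\}=\sum_{B\text{ basic}}c_B[B]$. The integers $c_B$ depend only on the exponents of the $\phi_j$ and on the labeled intersection poset, and their greatest common divisor is $g(\phi)$.
\end{lem}

\begin{proof}
By multilinearity, it is enough to expand each $[B]$. If $X_1$ is not a point, then a non-trivial linear combination of the $\ell_i$, $i\in B$, equals $0$ or $1$. Hence $[B]=0$ by (K1). If $X_1$ is a point and $B$ is not basic, choose $j$ and $i<i_j$ with $H_i\supset X_j$. Then $\ell_i=\sum_{a\in S}\alpha_a\ell_a$ with all $\alpha_a\neq0$, where $S\subseteq\{i_j,\dots,i_D\}$ is determined by the poset. By (K1), replacing the entries $\ell_a$, $a\in S$, with $\alpha_a\ell_a/\ell_i$ gives zero. This expresses $[B]$ as a sum of symbols in which one index $a\in S$ is replaced with $i$. The sum of the indices drops, so induction gives the expansion.

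Let $B$ be basic, and use the $\ell_{i_j}$ as coordinates. Let $v$ be the monomial valuation with $v(\ell_{i_j})=\varepsilon_j$, where the standard basis of $\ZZ^D$ is ordered lexicographically with $0<\varepsilon_1<\dots<\varepsilon_D$. Each $v(\ell_i)$ is zero or a basis vector, and $v(\ell_i)\ge\varepsilon_j$ if and only if $H_i\supset X_j$.

Suppose that $B'$ is basic and $\det_v[B']\neq0$. Then $B'$ has one member with each value $\varepsilon_j$, and its members with values at least $\varepsilon_j$ cut out $X_j$. Hence the least element of $B'$ is $i_1$, which has value $\varepsilon_1$. The remaining elements cut out $X_2$, so the next one is $i_2$, and so on. Thus, $B'=B$, and $c_B=\det_v(\phi)$. This shows that $g(\phi)$ divides all $c_B$. Conversely, every $\det_{v'}(\phi)$ is an integral combination of the $c_B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:insep}}
If $\det_v(\phi)\neq0$ for some $v$, then distinct monomials in the $\phi_j$ have distinct values, and hence $\phi$ is dominant. From now on assume that $\phi$ is dominant. Let $E$ be the separable closure of $\Omega(\phi_1,\dots,\phi_D)$ in $L$, and set
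\[
q:=[L:E],\qquad \sigma:=\{\phi_1,\dots,\phi_D\}\in K_D(E).
\]
The $\phi_j$ form a separating transcendence basis of $E$. Therefore $\dlog\sigma$ is a non-zero differential form on $E$. If $p=0$, this gives $g(\phi)\ne0$ by Lemma~\ref{lem:nbc}, and we are done. Let $p>0$.

First, we show that $q$ divides $g(\phi)$. Let $v$ be a full valuation, and consider the tower $L^q\subseteq E\subseteq L$. Both the degree and the ramification index of $L/L^q$ equal $q^D$. The ramification index never exceeds the degree, so they agree at each step of the tower. Thus, $v(E^\times)$ has index $q$ in $\ZZ^D$. It contains all $v(\phi_j)$, and hence $q$ divides $\det_v(\phi)$.

Suppose now that $pq$ divides $g(\phi)$; this includes the case $g(\phi)=0$. By Lemma~\ref{lem:nbc}, the image of $\sigma$ in $\overline K$ is divisible by $pq$. The kernel of $K_D(L)\to\overline K$ is divisible, so $\sigma=pq\,\eta$ in $K_D(L)$ for some $\eta$. Let $\eta'\in K_D(E)$ be the norm of $\eta$. Then $q\sigma=pq\,\eta'$ by (K2), and $\sigma=p\eta'$ by (K3). Hence $\dlog\sigma=0$ on $E$, which is a contradiction. \qed

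\subsection{Two consequences}
\begin{cor}\label{cor:ev}
The map $\ev\colon U\to\TT$ is dominant if and only if $g\neq0$, and then its inseparable degree is $g_p$.
\end{cor}

\begin{proof}
We must show that $g(\ev)=g$. For a three-valent tree $\tau$, take a lexicographic monomial valuation in the coordinates $(x,\chi)$. By Lemma~\ref{lem:chart} its determinant is $\pm m(\tau)$. Hence $g(\ev)$ divides $g$.

Conversely, let $v$ be a full valuation with $\det_v(\ev)\neq0$. The ultrametric $v(z_i-z_j)$ defines a tree $\tau$ with positive edge lengths in $\ZZ^D$. The values of all units of $U$ lie in the group generated by these lengths and by the values of the coordinates of $t$. This group has rank $D$, so $\tau$ has $r-3$ bounded edges, i.e., it is three-valent. In its coordinates, $v(x_\gamma)$ is the length of $\gamma$, and hence polynomials in $x$ with constant term $1$ have value zero. By Lemma~\ref{lem:chart}, $\det_v(\ev)=\pm m(\tau)\det_v(x,\chi)$, which is divisible by $g$.
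\end{proof}

\begin{cor}\label{cor:jac}
Let $p>0$, and let $A$ be the ring of Witt vectors of $\Omega$. Suppose that the $\ell_i$ lift to $A$ so that the two fibers have the same intersection poset, and lift $\phi$ using the same exponents. If $\phi$ is dominant, then the Jacobian of the lift is divisible by the inseparable degree of $\phi$.
\end{cor}

\begin{proof}
The expansion of Lemma~\ref{lem:nbc} holds on the geometric generic fiber with the same coefficients. Therefore $\bigwedge\dlog\phi_j=\sum c_B\dlog[B]$. The forms $\dlog[B]$ are regular over $A$, and $g(\phi)_p$ divides all $c_B$.
\end{proof}

\section{Correspondence}

For a non-zero Laurent polynomial $\Delta=\sum\Delta_\alpha x^\alpha$ on $\TT_{\oF}$, set $\Delta^\tr(w):=\min_\alpha(\nu(\Delta_\alpha)+(w,\alpha))$.

\begin{defin}
A constraint $\xi$ is {\em $\Delta$-general} if $\nu(\Delta(\xi))=\Delta^\tr(\xi^\tr)$.
\end{defin}

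If $\xi^\tr$ avoids a certain finite union of affine hyperplanes, then the minimum is attained once, and $\xi$ is automatically $\Delta$-general. Thus, tropically general constraints in the sense of \cite{Tyo17} are $\Delta$-general. For arbitrary $\xi^\tr$, the condition says that the leading coefficients of $\xi$ lie in a dense open subset of $\TT(k)$.

\begin{thm}[Correspondence]\label{thm:corr}
Let $F$ have any characteristic $p\geq0$ and any residue characteristic. There is a non-zero Laurent polynomial $\Delta$ such that, for every $\Delta$-general constraint and every $(\Gamma,h)\in\CW^\tr$,
\[
|\Tr^{-1}(\Gamma,h)|=\frac{m(\Gamma)}{g_p}.
\]
Every point of $\CW$ has length $g_p$. If $\Gamma$ is three-valent and $K$ is as in Lemma~\ref{lem:length}, then each curve in the fiber is defined over an extension of $K$ of degree at most $m(\Gamma)_{\operatorname{char}k}$.
\end{thm}

If $\xi^\tr$ is tropically general and $\operatorname{char}k$ divides no non-zero $m(\tau)$, this is \cite[Theorem~5.1]{Tyo17}, including its assertion about fields of definition.

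\begin{cor}[Realization]
For a $\Delta$-general constraint, a curve $(\Gamma,h)\in\CW^\tr$ is in the image of $\Tr$ if and only if its tree is a contraction of a three-valent tree $\tau$ with $m(\tau)\ne0$.
\end{cor}

Indeed, given such a $\tau$, we may choose $v$ in the open cone $\theta_\tau(\operatorname{int}\sigma_\tau)$, and then $m(\Gamma)\geq m(\tau)$. The polynomial $\Delta$ constructed below does not depend on $v$.

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
If $g=0$, then $\ev$ is not dominant, and any $\Delta$ vanishing on its image will do. Let $g\ne0$, and let $\delta$ be the degree of $\ev$. By Corollary~\ref{cor:ev}, over a dense open subset $V\subseteq\TT$ the map $\ev$ is a finite flat radicial map of degree $g_p$ followed by a finite \'etale map. Thus, for $\xi\in V$ all points of $\CW$ have length $g_p$. Consider the effective zero-cycle
\[
Z(\xi):=g_p\sum_{f\in\CW(\oF)}[\Tr f]
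\]
of degree $\delta$ on $\RR^e$. We have to show that $(\Gamma,h)$ appears in it with coefficient $m(\Gamma)$.

Choose a finite set of more than $(e-1)\binom{2\delta}{2}$ integral linear functionals on $\RR^e$, any $e$ of which are independent. Given $2\delta$ points, one of the functionals is injective on them. Hence an effective cycle of degree $\delta$ is determined by its images under these functionals.

By \eqref{eq:embed}, each functional computes the valuation of a unit $u$ on $U$. Let $P_u$ be the characteristic polynomial of $u$ in the extension $\oF(U)/\oF(\TT)$. For $\xi\in V$ its specialization has the roots $u(f)$, $f\in\CW(\oF)$, each repeated $g_p$ times. Therefore the image of $Z(\xi)$ under the functional is given by the Newton polygon of this specialization.

Let $\Delta$ be the product of a non-zero Laurent polynomial vanishing on $\TT\setminus V$ and of the numerators and denominators of all non-zero coefficients of all $P_u$. The operation $\Delta\mapsto\Delta^\tr$ turns products into sums, and $\nu(\Delta'(\xi))\ge\Delta'^{\,\tr}(\xi^\tr)$ for every $\Delta'$. Hence a $\Delta$-general constraint is general for each factor of $\Delta$. It follows that it lies in $V$, and that the Newton polygons above are continuous functions of $\xi^\tr$ alone.

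Consequently, if $\xi_j$ and $\xi$ are $\Delta$-general and $\xi_j^\tr\to\xi^\tr$, then $Z(\xi_j)\to Z(\xi)$. Indeed, the cycles $Z(\xi_j)$ are bounded, and each limit point has the same images as $Z(\xi)$.

Now choose $\Delta$-general constraints with $\xi_j^\tr=\xi^\tr+v/j$. For large $j$, the choice of $v$ ensures that all their tropical solutions are three-valent and have non-zero multiplicity. By Lemma~\ref{lem:length},
\[
Z(\xi_j)=\sum_\tau m(\tau)\,[\theta_\tau^{-1}(\xi^\tr+v/j)],
\]
where $\tau$ runs over the trees with $m(\tau)\neq0$ for which this point is interior to $\sigma_\tau$. The terms that tend to $(\Gamma,h)$ are exactly those in the definition of $m(\Gamma)$. This proves the formula. The last assertion is a part of Lemma~\ref{lem:length}.
\end{proof}

\section{Projective space}

Let $n\ge2$, $d\ge1$ and $r\ge3$. Fix integers $0\le\delta_j\le n-1$ for $1\le j\le r$, and $s$ quadruples of indices, such that
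\[
s+\sum_{j=1}^r(n-1-\delta_j)=(n+1)d+n-3 .
\]
Over an algebraically closed field $\Omega$ of characteristic $p$, choose general linear subspaces $\Lambda_j\subset\PP^n$ of dimensions $\delta_j$, and general values of the $s$ cross-ratios. Let $\mathsf N_p$ be the number of isomorphism classes of maps $f\colon(\PP^1;q_1,\dots,q_r)\to\PP^n$ of degree $d$ with $f(q_j)\in\Lambda_j$ and with these cross-ratios. No multiplicities are used. Write
\[
d-1=a(n-1)+b,\quad 0\le b<n-1,\qquad b':=n-1-b,\qquad u:=r-d-1-2a .
\]

\begin{thm}\label{thm:proj}
If $p\neq2$, then $\mathsf N_p=\mathsf N_0$. In characteristic two,
\[
\mathsf N_2=\mathsf N_0/2^c,\qquad\text{where}\quad c:=\max\Bigl(0,\;ub'-\sum_{j=1}^r\min(\delta_j,b')\Bigr).
\]
\end{thm}

In this notation the dimension condition reads
\begin{equation}\label{eq:sum}
\sum\delta_j=ub'+(u-2)b+s .
\end{equation}

\begin{exmp}
If $s=0$ and all $\Lambda_j$ are points, then either $u=b=c=0$, or $u=1$ and $b=c=(n-1)/2$. In particular, only two rational quartics pass through eight general points of $\PP^3$ in characteristic $2$, instead of four. This agrees with the classical description of these quartics by the square roots of a line bundle on the elliptic quartic through the points.
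\end{exmp}

\subsection{Reduction to a Jacobian}
Let $I$ be the space of tuples $(q,f,\Lambda)$ with $q\in\CM_{0,r}$ and $f(q_j)\in\Lambda_j$. It is smooth over $\ZZ$ with geometrically irreducible fibers. The map
\[
\rho\colon I\to\prod_j\mathrm{Gr}(\delta_j,\PP^n)\times\GG_m^s
\]
records the subspaces and the cross-ratios. Its source and target have equal dimensions, and $\mathsf N_p$ is its separable degree over $\Omega$, or zero if it is not dominant. For $p>0$, let $A$ be the ring of Witt vectors of $\Omega$.

\begin{lem}\label{lem:reduce}
The degree of $\rho$ is $\mathsf N_0$ in every characteristic. If $\mathsf N_0>0$ and $\Coker(d\rho)$ has finite length $l$ at some $A$-point of $I$, then the inseparable degree of $\rho_\Omega$ is at most $p^l$.
\end{lem}

\begin{proof}
Let $T\subset\PP^n$ be the big torus. Let $I^\circ\subset I$ be the open subset where $f$ meets the coordinate hyperplanes at $(n+1)d$ distinct unmarked points. Labeling these points gives a toric moduli space $U$ as in Section~2, with $r+(n+1)d$ marked points. Fix general subspaces $\Lambda_j$, and consider
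\[
\phi\colon U\times\prod_j(\Lambda_j\cap T)\to T^r\times\GG_m^s,\qquad (f,(w_j))\mapsto\bigl((f(q_j)/w_j)_j,(\lambda_i)_i\bigr).
\]
The source is the complement of an arrangement. Its matroid does not depend on $\Omega$, since all Pl\"ucker coordinates of the $\Lambda_j$ are non-zero.

The map $\phi$ is obtained from $\rho|_{I^\circ}$ by the base change $((t_j),\lambda)\mapsto((t_j\Lambda_j),\lambda)$ and by passing to the \'etale cover of labelings, which has degree $(d!)^{n+1}$. As the $\Lambda_j$ are general, the image of this base change meets any prescribed dense open subset of the target of $\rho$. Hence $\deg\phi=(d!)^{n+1}\deg\rho$, and the two maps have the same inseparable degree.

By the Sturmfels--Tevelev formula \cite{ST08,Gub13}, the degree of a monomial map from a $D$-dimensional subvariety of a torus to $\GG_m^D$ is the degree of the induced linear map on its weighted tropicalization. Here the tropicalization is the Bergman fan of the matroid, with unit weights. This proves the first assertion.

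The Jacobian of $\rho$ vanishes along the special fiber of $I_A$ to some order $l'\le l$. Lift the general $\Lambda_j$ to $A$. The Jacobian of $\phi$ is the pullback of that of $\rho$, so it vanishes to the same order $l'$. It remains to apply Corollary~\ref{cor:jac}.
\end{proof}

From now on we assume that $\mathsf N_0>0$, since otherwise all $\mathsf N_p$ vanish. We must show that the inseparable degree of $\rho$ is $1$ for odd $p$, and $2^c$ for $p=2$.

\subsection{The cross-ratios}
The divisor of $\lambda_i$ on $\overline\CM_{0,r}$ is $\sum_\gamma\epsilon(\gamma,i)D_\gamma$, where the $D_\gamma$ are the boundary divisors. We call a closed boundary stratum {\em triangular} if its tree has exactly $s$ bounded edges, which can be ordered so that $\epsilon(\gamma_i,i)=1$, and $\epsilon(\gamma_j,i)=0$ for $j<i$. The following lemma is an algebraic form of the resolution of cross-ratios in \cite{Gol21}.

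\begin{lem}\label{lem:cross}
Over $\CC$, the class $\prod_i\lambda_i^*[\mathrm{pt}]$ is a non-empty sum of classes of triangular strata. The forms $\dlog\lambda_i$ are independent at a general point of $\CM_{0,r}$ in every characteristic.
\end{lem}

\begin{proof}
We multiply the classes one at a time. If $\lambda_i$ is constant on a stratum, then its class restricts to zero. Otherwise, $\epsilon(\gamma,i)=0$ for all edges of the stratum, and the zero divisor of $\lambda_i$ on it is a sum of strata with one new edge $\gamma$, for which $\epsilon(\gamma,i)=1$. The resulting sum is non-empty because $\mathsf N_0>0$. Near a general point of a triangular stratum, the residues of the $\dlog\lambda_i$ along the $D_{\gamma_j}$ form a unitriangular matrix. This gives the second assertion.
\end{proof}

Choose a coordinate $z$ on $\PP^1$ for which all $q_j$ are finite, and set
\[
P_i(z):=\sum_j\frac{\partial\log\lambda_i}{\partial q_j}\cdot\frac1{z-q_j}.
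\]
Thus, $P_i(y)$ is the value of $\dlog\lambda_i$ on the tangent vector $(1/(y-q_j))_j$. For general $q$ the functions $P_i$ are linearly independent over $\Omega$ by Lemma~\ref{lem:cross}. Hence
\begin{equation}\label{eq:P}
\det\bigl(P_i(y_l)\bigr)\neq0\quad\text{for general }y_1,\dots,y_s\in\Omega .
\end{equation}

\subsection{The differential}
Consider a point of $I$ over a field or over $A$. Assume that, on the closed fiber, $f$ is unramified and no $\Lambda_j$ contains the tangent direction of $f$ at $q_j$. This is an open condition, and it is non-empty by the construction in \S\ref{sec:explicit}.

Let $\CN$ be the normal bundle of $f$, and $V_j\subseteq\CN|_{q_j}$ the image of the tangent space $T\Lambda_j$. Let $\CN'\subseteq\CN$ and $\CF'\subseteq f^*T_{\PP^n}$ consist of the sections whose values at each $q_j$ lie in $V_j$ and in $T\Lambda_j$, respectively. Writing $q$ also for the divisor $\sum q_j$, we have an exact sequence
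\begin{equation}\label{eq:ext}
0\to T_{\PP^1}(-q)\to\CF'\to\CN'\to0 .
\end{equation}
The cokernel of $d\rho$ is that of the map sending $\sigma\in H^0(f^*T_{\PP^n})$ and $\dot q_j\in T_{q_j}\PP^1$ to the classes $\sigma(q_j)+df(\dot q_j)$ modulo $T\Lambda_j$ and to the values $\dlog\lambda_i(\dot q)$. Since $H^1(T_{\PP^1})=H^1(\CN)=0$, elimination of the $\dot q_j$ gives an exact sequence
\begin{equation}\label{eq:coker}
H^0(\CN')\xrightarrow{\ \partial\ }A^s\to\Coker(d\rho)\to H^1(\CN')\to0,
\end{equation}
and similarly over a field. To compute $\partial\psi$, one lifts $\psi$ to $\sigma$, solves $\sigma(q_j)+df(\dot q_j)\in T\Lambda_j$, and applies the $\dlog\lambda_i$ to $\dot q$. Up to sign, $\partial$ is the connecting map of \eqref{eq:ext} followed by these forms on $H^1(T_{\PP^1}(-q))=T_q\CM_{0,r}$.

\subsection{The lower bound}\label{sec:lower}
Suppose that, over a field, $\CN$ has a quotient bundle of rank $b'$ and degree at most $(d+2a)b'$. The image of $\CN'$ in it has Euler characteristic at most $-ub'+\sum\min(\delta_j,b')$. Hence $h^1(\CN')\ge c$, and $d\rho$ has corank at least $c$.

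If $a=0$, then $b'=n-d$ and the curve lies in some $\PP^d$. So $\CO(d)^{b'}$ is such a quotient, also over $\CC$. As $\mathsf N_0>0$, we conclude that
\begin{equation}\label{eq:a}
c>0\quad\text{implies}\quad a\ge1 .
\end{equation}

Now let $p=2$. We use the parity obstruction of \cite{CLV22,LV23}. Let $\Phi\colon\PP^1\to\PP^1$ be the relative Frobenius map, and set $S:=(\Phi_*\CO(d))^\vee$. The bundle $\Phi^*\Phi_*\CO(d)$ is the bundle of first principal parts of $\CO(d)$. Therefore $n+1$ sections of $\CO(d)$ define an unramified map to $\PP^n$ if and only if they define an exact sequence of vector bundles
\begin{equation}\label{eq:frob}
0\to S\to\CO^{n+1}\to Q\to0,
\end{equation}
and in this case $\CN(-d)=\Phi^*Q$. The bundle $Q$ has rank $n-1$ and degree $d-1$, so its $b'$ smallest summands have total degree at most $ab'$. This provides the required quotient. Thus, $d\rho$ has corank at least $c$ at a general point, and the inseparable degree is at least $2^c$.

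\subsection{An explicit curve}\label{sec:explicit}
Choose points $y_1,\dots,y_{d-1},q_1,\dots,q_r\in A$ with general reductions, and vectors $w_l\in A^{n-1}$ with non-zero reductions. Set
\[
f:=[1:z:\varphi(z)],\qquad\varphi(z):=\sum_{l=1}^{d-1}\frac{w_l}{z-y_l}.
\]
This map is unramified and has degree $d$. Write a section of $f^*T_{\PP^n}$ in affine coordinates as $(\dot z,\dot\varphi)$, and identify its class in $\CN$ with $\psi:=\dot\varphi-\varphi'\dot z$.

Near $y_l$, with $t=z-y_l$, we have $f=[t:tz:t\varphi]$. Varying these homogeneous coordinates by regular $(\alpha,\beta,\gamma)$ gives $\dot z=(\beta-z\alpha)/t$ and $\dot\varphi=(\gamma-\varphi\alpha)/t$. Therefore
\[
\CN=t^{-1}\CO^{n-1}+t^{-3}\CO\,w_l\quad\text{near }y_l ,
\]
and the coefficient of $t^{-3}$ in $\psi$ is $C_lw_l$, where $C_l$ is the residue of $\dot z$ at $y_l$. Elsewhere $\psi$ is regular, except for a pole of order at most one at infinity.

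Given a coordinate submodule $V_j\subseteq A^{n-1}$ of rank $\delta_j$, let $\Lambda_j$ pass through $f(q_j)$ in the direction $0\oplus V_j$. Then $\dot q_j=-\dot z(q_j)$ in the definition of $\partial$. Since $\dot z$ differs from $\sum C_l/(z-y_l)$ by a global vector field,
\begin{equation}\label{eq:partial}
\partial\psi=\Bigl(\sum_lC_lP_i(y_l)\Bigr)_i .
\end{equation}

We call a coordinate of $A^{n-1}$ {\em short} (resp.\ {\em long}) if exactly $a$ (resp.\ $a+1$) of the $w_l$ are unit multiples of its basis vector, and no other $w_l$ involves it. Such a coordinate gives a direct summand $\CO(d+2a)$ (resp.\ $\CO(d+2a+2)$) of $\CN$. If its basis vector belongs to exactly $\mu$ of the $V_j$, then the corresponding summand of $\CN'$ is $\CO(\mu-u-1)$ (resp.\ $\CO(\mu-u+1)$).

\begin{lem}\label{lem:explicit}
(1) If $c=0$, then the data can be chosen so that $H^1(\CN')=0$.

(2) If $c>0$, then the data can be chosen so that $\Coker(d\rho)$ has length $c$ for $p=2$, and vanishes for odd $p$.
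\end{lem}

\begin{proof}
(1) Take $b'$ short and $b$ long coordinates. We need a matrix of zeros and ones with column sums $\delta_j$, in which $b'$ rows have sum at least $\max(u,0)$ and the other $b$ rows have sum at least $\max(u-2,0)$. By the Gale--Ryser theorem \cite{Gal57}, it exists if, for every $t\le n-1$, the sum of the $t$ largest of these lower bounds is at most $\sum_j\min(\delta_j,t)$.

The first function of $t$ is linear on $[0,b']$ and on $[b',n-1]$, and the second is concave. So it is enough to check $t=b'$ and $t=n-1$. The first inequality holds because $c=0$. The second follows from \eqref{eq:sum} if $u\ge2$, and from the first one otherwise.

(2) Call an index $j$ {\em big} if $\delta_j>b'$, and {\em small} otherwise. Since $c>0$, there are fewer than $u$ big indices. By \eqref{eq:sum},
\[
\sum_{j\text{ big}}(\delta_j-b')=(u-2)b+s+c,
\]
and each term is at most $b$. Hence there are exactly $u-1$ big indices and $d+2a+2$ small ones, and
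\[
\sum_{j\text{ small}}\delta_j=b'-c,\qquad\sum_{j\text{ big}}(n-1-\delta_j)=b-c-s .
\]
Take $b'-c$ short coordinates, $b-c$ long coordinates, and $c$ pairs of coordinates. For a pair with basis vectors $\varepsilon,\varepsilon'$, let $a$ of the $w_l$ be equal to $\varepsilon$, another $a$ to $\varepsilon'$, and one to $\varepsilon+\varepsilon'$. This uses $d-1$ vectors in total.

Distribute the short coordinates among the small $V_j$, using each once. Let each big $V_j$ omit only long coordinates, so that $b-c-s$ of them are omitted once and $s$ are never omitted. The unpaired coordinates then contribute $\CO^s$ and copies of $\CO(-1)$ to $\CN'$.

Consider a pair. Let $y_0$ be the pole with vector $\varepsilon+\varepsilon'$, and let $G$ and $H$ be the monic polynomials whose roots are the poles with vectors $\varepsilon$ and $\varepsilon'$, respectively. If we allow arbitrary triple poles at $y_0$ in both components, then the corresponding summand of $\CN'$ is enlarged to $\CO^2$, with basis
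\[
\frac{\Psi}{G^2}\,\varepsilon,\quad\frac{\Psi}{H^2}\,\varepsilon',\qquad\text{where}\quad\Psi:=\frac{\prod_{j\text{ small}}(z-q_j)}{(z-y_0)^2\prod_{l=1}^{d-1}(z-y_l)} .
\]
The summand itself is the kernel of the surjection $\CO^2\to\CO/(z-y_0)^2$ given by $(\alpha,\beta)\mapsto\alpha/G^2-\beta/H^2$. On global sections, the determinant of this map is a unit times
\[
(G^2/H^2)'(y_0)=2\cdot(G/H)(y_0)\cdot(G/H)'(y_0).
\]
By \eqref{eq:a}, $G/H$ has a simple zero. As $y_0$ is general, the last two factors are units. Thus, each pair contributes $A/2A$ to $H^1(\CN')$.

By \eqref{eq:coker}, it remains to make $\partial$ surjective. Consider one of the $s$ summands $\CO$, with basis vector $\varepsilon$, and write $w_l=\kappa_l^{-1}\varepsilon$ at its $a+1$ poles. The sheaf $\CN'$ does not depend on the units $\kappa_l$. For the generator of the summand, $C_l$ is $\kappa_l$ times a fixed unit at these poles, and is zero at the others. By \eqref{eq:partial}, the determinant of $\partial$ on the $s$ generators is a polynomial in the $\kappa_l$. Its coefficients are units by \eqref{eq:P}, so it is a unit for general $\kappa_l$.
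\end{proof}

\subsection{Proof of Theorem~\ref{thm:proj}}
If $c>0$ or $s=0$, the theorem follows from Lemmas~\ref{lem:reduce} and~\ref{lem:explicit}, the sequence \eqref{eq:coker}, and the lower bound of \S\ref{sec:lower}. In the remaining case $c=0<s$, we have to find one $\Omega$-point at which $\rho$ is \'etale.

\smallskip
{\em Case 1: $p=2$.} Reduce the data of Lemma~\ref{lem:explicit}(1) modulo $2$, and fix $q$, the bundles $\CN'\subseteq\CN$, and $Q$. We claim that a general extension of $\CN'$ by $T_{\PP^1}(-q)$ occurs as \eqref{eq:ext} for some point of $I$.

The normal bundle sequence of $f$, twisted by $\CO(-d)$, is obtained from \eqref{eq:frob} by pulling back under $\Phi$ and pushing out along the natural map $\Phi^*S\to T_{\PP^1}(-d)$. The adjoint map $S\to\Phi_*(T_{\PP^1}(-d))$ is an isomorphism, since locally it takes the basis dual to $1,z$ to the basis $z,1$. Hence this construction is an isomorphism
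\[
\operatorname{Ext}^1(Q,S)\simeq\operatorname{Ext}^1(\CN,T_{\PP^1}).
\]
Triviality of the middle term of \eqref{eq:frob} is a non-empty open condition. So a general extension $\CF$ of $\CN$ by $T_{\PP^1}$ is the normal bundle sequence of an unramified map.

The restriction from $\operatorname{Ext}^1(\CN',T_{\PP^1}(-q))$ to $\operatorname{Ext}^1(\CN(-q),T_{\PP^1}(-q))$ is surjective. Therefore a general extension $\CF'$ satisfies $\CF(-q)\subseteq\CF'\subseteq\CF$ for such an $\CF$. The quotient $\CF'/\CF(-q)$ prescribes the tangent spaces of the $\Lambda_j$, and the claim follows.

Surjectivity of $\partial$ is an open condition on the extension, so it is now enough to exhibit one abstract extension with this property. We have $\CN'=\bigoplus\CO(s_i-1)$ with $s_i\ge0$ and $\sum s_i=s$. Choose general points $y_1,\dots,y_s$, and evaluate the $i$-th summand at $s_i$ of them, using each point once. This gives a map $\CN'\to\bigoplus\CO_{y_l}$ that is bijective on global sections. Pull back along it the extension
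\[
0\to T_{\PP^1}(-q)\to T_{\PP^1}\Bigl(\sum y_l-q\Bigr)\to\bigoplus\CO_{y_l}\to0 .
\]
Up to rescaling of columns, the matrix of $\partial$ is $(P_i(y_l))$, which is invertible by \eqref{eq:P}.

\smallskip
{\em Case 2: $p$ is odd.} The number $\mathsf N_0$ is the Gromov--Witten invariant of $\PP^n_\CC$ with insertions $[\Lambda_j]$ and $\prod\lambda_i^*[\mathrm{pt}]$. Apply Lemma~\ref{lem:cross} and the splitting axiom \cite{KM94,FP97}. Since $\mathsf N_0>0$, there are a triangular stratum $Z$, a distribution of $d$ among the vertices of its tree, and complementary dimensions at the two branches of each node, such that the invariant without cross-ratios at every vertex is positive.

At a vertex of degree zero, the conditions are three subspaces meeting transversally at a point. At a vertex of positive degree, all subspaces are proper by the fundamental class axiom, and the case $s=0$ of the theorem applies. Thus, the problem at each vertex has a transverse solution over $\Omega$.

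We glue these solutions one node at a time. Drop the two conditions, of dimensions $\delta$ and $n-\delta$, at the branches of the node. The two spaces of solutions become smooth of dimensions $n-\delta$ and $\delta$ near the given points, and evaluation at the branches is unramified on them. Translate one side, together with its remaining constraints, by an element of $\mathrm{PGL}_{n+1}$ so that the two branch points have the same image and the two tangent spaces are complementary there. The glued curve is again a transverse solution.

The space of maps from stable $r$-pointed rational curves to $\PP^n$ is smooth over $\overline\CM_{0,r}$. Let $Y$ be the subscheme cut out by the resulting subspaces $\Lambda_j$. We have found a point where $Y$ is smooth of dimension $s$ and is transverse to the preimage of $Z$. Hence local equations of $D_{\gamma_1},\dots,D_{\gamma_s}$ are coordinates on $Y$ there. The residues of the $\dlog\lambda_i$ along these divisors form a unitriangular matrix, so $\bigwedge\dlog\lambda_i\neq0$ on $Y$. Therefore $\rho$ is \'etale at a general point of this component of $Y$. \qed

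\section{Afterword}

\subsection{Special constraints}
Some generality assumption is necessary in Theorem~\ref{thm:corr}, even for a three-valent curve of non-zero multiplicity. In the example of \S\ref{sec:toy}, take $a=1$, and let $F$ have characteristic zero and residue characteristic $\ell$. The function $z^\ell(z-1)$ has a simple critical point at $z=\ell/(\ell+1)$, which has positive valuation. If $\eta$ is the critical value, then the tropical curve of multiplicity $\ell$ has only $\ell-1$ lifts.

\subsection{The role of rationality}
The proof that the inseparable degree divides the content uses nothing about $Y$. The opposite divisibility relies on Lemma~\ref{lem:nbc}, and fails for other varieties. For example, let $x$ be a point of order $p$ on an ordinary elliptic curve in characteristic $p$. A function with divisor $p(x)-p(0)$ has content $p$. It is nevertheless separable, since $(x)-(0)$ is not principal. Thus, our argument does not extend as it stands to curves of positive genus. In genus zero, \eqref{eq:g} determines the correction for all toric data by a finite computation, although we have evaluated it in closed form only for linear constraints in projective space.

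\end{document}
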